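\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title[A short proof of localization]{A short proof of localization in random geometric graphs with too many edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Join two points of a Poisson process on the $d$-dimensional torus when their distance, in a given norm, is at most $r$, and let $\mu$ be the expected number of edges. Chatterjee and Harel proved that if this graph is conditioned to have more than $(1+\delta)\mu$ edges, then with high probability about $\sqrt{2\delta\mu}$ vertices are spread evenly over one ball of diameter $r$, and there is no comparable clique outside that ball. We give a short proof of their theorem and of the accompanying large deviation principle. Exposing the vertices one at a time controls the edges between vertices of low degree, a union bound confines the excess edges to a ball of radius $2r$, and Sanov's theorem determines the configuration inside it. The proof uses no discretized model, and it covers a wider range of radii.
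\end{abstract}

\maketitle

\section{Introduction}\label{Intro}
The vertices of a random geometric graph are the points of a Poisson process, and its edges are the pairs of points within a prescribed distance $r$. The model goes back to Gilbert \cite{Gilbert}, and its typical behavior is the subject of Penrose's book \cite{Penrose}. This paper concerns its behavior on the rare event that the number of edges exceeds the mean by a constant factor.

Upper tail events of this kind are often caused by a small, dense piece of the graph. For triangles in the Erd\H{o}s--R\'enyi graph, Chatterjee \cite{Chatterjee} and DeMarco and Kahn \cite{DK} showed that planting a clique gives the right order of the logarithmic probability, and Harel, Mousset and Samotij \cite{HMS} described the conditioned graph. For random geometric graphs, Bachmann and Peccati \cite{BP} and Bachmann and Reitzner \cite{BR} proved concentration inequalities for edge and subgraph counts. Condensation results for other spatial networks appear in \cite{HW,HHKMM}.

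The structure of a random geometric graph with too many edges was determined by Chatterjee and Harel \cite{CH}: up to lower order terms, the excess is a single clique that fills a ball of diameter $r$ evenly. Theirs is the only proof that we know of. It replaces the graph by a lattice approximation, the $s$-graded model, and controls the bulk of that model by Talagrand's inequality or the Azuma--Hoeffding inequality, depending on the density. It then extracts a clique through several rounds of truncation and convexity estimates. Finally it returns to the continuum, using geometric measure theory, the FKG inequality, and error bounds that are quantitative in the mesh size.

The proof given here works with the graph itself and treats all densities at once. Three observations make it short. First, if the vertices are revealed one by one, the expected number of edges created at each step does not depend on the past, so the bulk obeys an elementary Chernoff bound. Second, the dense part of the graph need not be trimmed to a clique: a crude bound on the number of stray vertices is enough. Third, once the excess lies in a ball of radius $2r$, rescaling leaves a question about independent uniform points in a fixed ball, to which Sanov's theorem applies.

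We keep several ideas from \cite{CH}: separating a bulk from a few dense places, taking a union bound over those places, planting a clique for the lower bound, and identifying the ball by compactness and the isodiametric inequality. No result of that paper is used. Vertex exposure \cite{SS} and Chernoff bounds in terms of conditional means \cite{Freedman} are classical, and a split according to degrees also appears in \cite{Chatterjee}. Our use of Sanov's theorem follows the usual proof of the Gibbs conditioning principle \cite[Section 7.3]{DZ}.

\section{Definitions and Main Results}\label{MainResults}
Fix $d\ge1$ and a norm $\|\cdot\|$ on $\RR^d$, and give the unit torus $\TT^d$ the induced metric. Write $\lambda$ for Lebesgue measure and $\nu$ for the volume of the unit ball of the norm. All balls are closed, and small balls of $\TT^d$ are identified isometrically with balls of $\RR^d$.

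Let $v_1,v_2,\dots$ be independent uniform points of $\TT^d$, and let $N$ be an independent Poisson variable of mean $n$. Then $\chi=\{v_1,\dots,v_N\}$ is a Poisson process of intensity $n$. Given $r=r_n>0$, the random geometric graph has vertex set $\chi$, and its edge set $E$ consists of the pairs at distance at most $r$. For $S\subset\TT^d$, let $\chi(S)=\chi\cap S$, and let $E(S)$ be the set of edges with both endpoints in $S$.

Suppose that $r$ is small. A ball of diameter $r$ has volume $\tau:=\nu(r/2)^d$. Given $N$, the edge indicators have mean $\nu r^d$, and they are pairwise independent by translation invariance. Since $\binom N2$ has mean $n^2/2$ and variance $n^3+n^2/2$,
\begin{equation}\label{moments}
\mu:=\EE|E|=\frac{\nu n^2r^d}{2},\qquad \operatorname{Var}|E|=\mu+\frac{4\mu^2}{n}.
\end{equation}
We assume throughout that, as $n\to\infty$,
\begin{equation}\label{range}
r\to0\qquad\text{and}\qquad \frac{\mu}{(\log(1/r))^{16}}\to\infty .
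\end{equation}
The exponent $16$ has not been optimized. The assumption in \cite{CH} is that $n^{(\delta^*-2)/d}\le r\le n^{-\delta^*/d}$ for a fixed $\delta^*>0$, and that the limit
\begin{equation}\label{pdef}
p:=\lim_{n\to\infty}\frac{\log\mu}{\log n}
\end{equation}
exists. This implies both \eqref{range} and $p<2$, so the next two theorems contain the two main theorems of \cite{CH}. Write
\[
H(\delta):=\{|E|>(1+\delta)\mu\}.
\]

\begin{theorem}\label{main}
Assume \eqref{range}, and fix $\delta,\eps>0$. Conditionally on $H(\delta)$, with probability tending to $1$, some ball $B$ of diameter $r$ has both of the following properties.
\begin{enumerate}
\item For every convex $S\subset B$,
\[
\left|\frac{|\chi(S)|}{\sqrt{2\delta\mu}}-\frac{\lambda(S)}{\tau}\right|<\eps .
\]
\item For every measurable $S'\subset B^c$ of diameter at most $r$ with $\lambda(S')>\eps\tau$,
\[
\frac{|\chi(S')|}{\sqrt{2\delta\mu}}<\eps\,\frac{\lambda(S')}{\tau}.
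\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{LDP}
Assume \eqref{range}, and suppose that the limit \eqref{pdef} exists and satisfies $p<2$. Let $I(x):=(1-p/2)\sqrt{2x}$. Then, for all closed $F\subset(0,\infty)$ and open $G\subset[0,\infty)$,
\begin{align*}
\limsup_{n\to\infty}\frac{\log\PP\big[\,|E|/\mu-1\in F\,\big]}{\sqrt\mu\,\log n}&\le-\inf_F I,\\
\liminf_{n\to\infty}\frac{\log\PP\big[\,|E|/\mu-1\in G\,\big]}{\sqrt\mu\,\log n}&\ge-\inf_G I .
\end{align*}
\end{theorem}

\section{The Crowded Region}\label{Crowded}
From now on $\delta$ is fixed and $n$ is large. Implicit constants may depend on $d$, the norm, $\delta$ and $\eps$. Set
\[
k:=\sqrt{2\delta\mu},\qquad L:=\log\frac{k}{n\tau},\qquad \Pi:=e^{-kL+k}.
\]
Since $k^2=2^d\delta n^2\tau$, these definitions and \eqref{range} give
\begin{equation}\label{scales}
n\tau=ke^{-L},\qquad \tau\asymp e^{-2L},\qquad n\asymp ke^{L},\qquad L\to\infty,\qquad L^8=o(k).
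\end{equation}
Call an event \emph{negligible} if its probability is at most $\Pi e^{-ck}$ for some constant $c>0$ and all large $n$. Lemma \ref{lower} will show that $\PP[H(\delta)]\ge\Pi e^{-o(k)}$, so negligible events remain unlikely after conditioning.

Fix a maximal set $Z\subset\TT^d$ whose points are at pairwise distances greater than $r$. For $z\in Z$, let $U_z$ be the ball of radius $2r$ about $z$, which has volume $4^d\tau$. By maximality, \emph{every ball of radius $r$ lies in some $U_z$}. The balls of radius $r/2$ about the points of $Z$ are disjoint. Comparing volumes, we see that $|Z|\le1/\tau$ and that each point of $\TT^d$ lies in at most $5^d$ of the $U_z$.

Put
\[
M:=k/L^6,\qquad K:=\lceil L^7\rceil .
\]
Call $U_z$ \emph{crowded} if $|\chi(U_z)|>M$, and let the \emph{crowded region} $W$ be the union of the crowded balls. Let $\cW$ be the deterministic family of all unions of at most $K$ of the balls $U_z$. By \eqref{scales},
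\begin{equation}\label{few}
|\cW|\le(1+|Z|)^K=e^{O(L^8)}=e^{o(k)}.
\end{equation}
The following proposition is a rough form of Theorem \ref{main}.

\begin{pro}\label{rough}
Outside a negligible event, $H(\delta)$ implies that $W\in\cW$ and that there is a crowded ball $U$ for which $a:=|\chi(U)|$ and $b:=|\chi(W\setminus U)|$ satisfy
\begin{equation}\label{ab}
k\Big(1-\frac{5}{\delta L^2}\Big)\le a+b\le k\Big(1+\frac1{\sqrt L}\Big),\qquad b\le\frac{2k}{\sqrt L},
\end{equation}
and
\begin{equation}\label{dense}
|E(U)|\ge\big(1-O(L^{-1/2})\big)\,a^2/2 .
\end{equation}
\end{pro}

\section{Outline of the Proof}\label{Outline}
Section \ref{Analysis} proves Proposition \ref{rough} from two estimates. No member of $\cW$ holds many more than $k$ vertices, and the vertices of degree at most $M$ span little more than $\mu$ edges. So $W$ must contain about $k^2/2$ edges on about $k$ vertices, and these vertices nearly form a clique.

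Section \ref{Shape} finds the shape of this near-clique. Each vertex of $W$ costs a factor of roughly $e^{-L}$ in probability, while a wrong shape costs only a constant factor per vertex. We therefore need a lower bound on the number of vertices that is accurate to $o(k/L)$. The bound on $a+b$ in \eqref{ab} has this accuracy. The $b$ stray vertices do no harm, because they also pay $e^{-L}$ each, and their freedom to move within $W$ gains them only a power of $L$ each. Sanov's theorem then makes every wrong shape negligible, which proves Theorem \ref{main}. Section \ref{LDPSection} proves Theorem \ref{LDP}.

\section{Analysis of the Crowded Region}\label{Analysis}

\subsection{A Large Deviation Estimate}
We use two standard Chernoff bounds for a Poisson variable $X$ of mean $\theta$. For $x>0$ and $0<t\le1$,
\begin{equation}\label{chernoff}
\PP[X\ge x]\le(e\theta/x)^x,\qquad \PP[X\ge(1+t)\theta]\le e^{-t^2\theta/3}.
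\end{equation}

\begin{lem}\label{capacity}
Outside a negligible event, every member of $\cW$ contains at most $k(1+L^{-1/2})$ vertices.
\end{lem}

\begin{proof}
Let $x=k(1+L^{-1/2})$. The number of vertices in a given member of $\cW$ is Poisson with mean at most $4^dKke^{-L}$. By \eqref{chernoff}, it exceeds $x$ with probability at most
\[
(4^deKe^{-L})^{x}=\exp\big(-kL-k\sqrt L+O(k\log L)\big).
\]
A union bound, using \eqref{few}, finishes the proof.
\end{proof}

\subsection{A Concentration Inequality}
Call an edge \emph{light} if both of its endpoints have degree at most $M$.

\begin{lem}\label{light}
Outside a negligible event, there are at most $(1+5L^{-2})\mu$ light edges.
\end{lem}

\begin{proof}
Let $t=L^{-2}$. Let $X_i$ be the number of $j<i$ with $\|v_i-v_j\|\le r$, and put
\[
Y_i:=\min\{X_i/M,\,1\},\qquad Y:=\sum_{i\le(1+t)n}Y_i .
\]
At most $MY_i$ light edges have $v_i$ as their later endpoint. So if $N\le(1+t)n$, there are at most $MY$ light edges.

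Wherever $v_1,\dots,v_{i-1}$ lie, the conditional mean of $X_i$ is $(i-1)\nu r^d$. Since $e^{ty}\le1+t(1+t)y$ for $0\le y\le1$,
\[
\EE\big[e^{tY_i}\mid v_1,\dots,v_{i-1}\big]\le\exp\big(t(1+t)(i-1)\nu r^d/M\big).
\]
The sum of $(i-1)\nu r^d$ over $i\le(1+t)n$ is at most $(1+t)^2\mu$. Hence
\[
\EE\, e^{tY}\le e^{t(1+t)^3\mu/M}\le e^{t(1+4t)\mu/M}.
\]
By Markov's inequality and \eqref{chernoff}, the lemma's bound fails with probability at most
\[
\PP[MY>(1+5t)\mu]+\PP[N>(1+t)n]\le e^{-t^2\mu/M}+e^{-t^2n/3}.
\]
Both $t^2\mu/M=kL^2/(2\delta)$ and $t^2n\asymp ke^L/L^4$ are of larger order than $kL$, so the failure is negligible.
\end{proof}

\subsection{Finding a Near-Clique}

\begin{proof}[Proof of Proposition \ref{rough}]
Assume $H(\delta)$ and the conclusions of Lemmas \ref{capacity} and \ref{light}. A union of $K$ crowded balls would contain more than $5^{-d}KM\ge5^{-d}kL$ vertices, which Lemma \ref{capacity} forbids. Thus $W\in\cW$, and $|\chi(W)|\le k(1+L^{-1/2})$.

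Every vertex lies in some $U_z$ together with all of its neighbors, and this ball is crowded if the degree of the vertex exceeds $M$. So every edge that is not light belongs to $E(W)$, and
\begin{equation}\label{EW}
2|E(W)|\ge2(\delta-5L^{-2})\mu=k^2\Big(1-\frac5{\delta L^2}\Big).
\end{equation}
As $|\chi(W)|^2\ge2|E(W)|$, we get $|\chi(W)|\ge k(1-5/(\delta L^2))$.

The right side of \eqref{EW} is at least $k^2(1-1/L)$, so some vertex has degree at least
\[
\frac{2|E(W)|}{|\chi(W)|}\ge\frac{k^2(1-1/L)}{k(1+L^{-1/2})}=k(1-L^{-1/2}).
\]
Let $U$ be a ball $U_z$ containing this vertex and its neighbors. Then $U$ is crowded and $a\ge k(1-L^{-1/2})$. Since $a+b=|\chi(W)|$, we obtain \eqref{ab}. Finally, $|E(U)|\ge|E(W)|-b(a+b)$, so \eqref{dense} follows from \eqref{ab} and \eqref{EW}.
\end{proof}

\section{Moving from a Near-Clique to a Ball}\label{Shape}

\subsection{Geometric Lemmas}
We need two classical facts, and we recall their short proofs. The first is the isodiametric inequality for a norm \cite{BZ}. The second is a special case of a theorem of Ranga Rao \cite{Rao}. Write $u_A$ for the uniform probability measure on a set $A$ of positive volume.

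\begin{lem}\label{iso}
A compact set $A\subset\RR^d$ of diameter at most $1$ has $\lambda(A)\le2^{-d}\nu$, with equality only if $A$ is a ball of diameter $1$.
\end{lem}

\begin{proof}
We may assume $\lambda(A)>0$. The convex hull $C$ of $A$ has diameter at most $1$, so the difference set $C-C$ lies in the unit ball. The Brunn--Minkowski theorem \cite[Section 7.1]{Schneider} says that $2^d\lambda(C)\le\lambda(C-C)$, with equality only if $C$ has a center of symmetry. This proves the bound. If equality holds, then $C$ lies in the ball of diameter $1$ about its center. The set $A$ is closed and has full measure in this ball, so it is the whole ball.
\end{proof}

\begin{lem}\label{convex}
If finitely supported probability measures $\sigma_j$ on $\RR^d$ converge weakly to $u_B$, where $B$ is a ball, then $\sigma_j(S)-u_B(S)\to0$ uniformly over convex $S\subset B$.
\end{lem}

\begin{proof}
If not, then along a subsequence there are convex sets $S_j\subset B$ with $|\sigma_j(S_j)-u_B(S_j)|$ bounded away from $0$. By Blaschke's selection theorem \cite[Section 1.8]{Schneider}, we may assume that their closures converge in the Hausdorff metric to a compact convex set $S$. For large $j$, the set $S_j$ lies in any given neighborhood of $S$ and, being convex, contains any given compact subset of the interior of $S$. Since $\lambda(\partial S)=0$, the portmanteau theorem shows that $\sigma_j(S_j)$ and $u_B(S_j)$ both tend to $u_B(S)$, a contradiction.
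\end{proof}

\subsection{The Cost of a Wrong Shape}
Let $U$ be a ball of radius $2r$. Call a nonempty finite set $\xi\subset U$ \emph{$\eta$-round} if there is a ball $B\subset U$ of diameter $r$ such that
\begin{equation}\label{round}
\left|\frac{|\xi\cap S|}{|\xi|}-\frac{\lambda(S)}{\lambda(B)}\right|<\eta\qquad\text{for all convex } S\subset B .
\end{equation}

The probability measures on $U$ form a compact metrizable space under weak convergence. The relative entropy $D(\sigma\,|\,u)$ is $\int\log(d\sigma/du)\,d\sigma$ if $\sigma\ll u$, and $+\infty$ otherwise. It is lower semicontinuous in $\sigma$, nonnegative, and zero only when $\sigma=u$. Sanov's theorem \cite[Section 6.2]{DZ} states that the empirical measure $\sigma_m$ of $m$ independent samples from $u$ satisfies
\begin{equation}\label{sanov}
\limsup_{m\to\infty}\frac1m\log\PP[\sigma_m\in\Gamma]\le-\inf_{\sigma\in\Gamma}D(\sigma\,|\,u)
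\end{equation}
for every closed set $\Gamma$ of probability measures.

\begin{lem}\label{shape}
For every $\eta>0$ there are $\gamma>0$ and $m_0$, independent of $r$, with the following property. If $m\ge m_0$, then the probability that $m$ independent uniform points of $U$ span at least $(1-\gamma)m^2/2$ edges but do not form an $\eta$-round set is at most $4^{-dm}e^{-\gamma m}$.
\end{lem}

\begin{proof}
By scaling, we may work in $\RR^d$ with $r=1$. Let $\Gamma$ be the closure of the set of empirical measures of the finite subsets of $U$ that are not $\eta$-round. By Lemma \ref{convex}, $u_B\notin\Gamma$ for every ball $B\subset U$ of diameter $1$. The set
\[
\Gamma_\gamma:=\big\{\sigma\in\Gamma:\ (\sigma\otimes\sigma)\{(x,y):\|x-y\|\le1\}\ge1-\gamma\big\}
\]
is closed, by the portmanteau theorem, and the event in the lemma implies $\sigma_m\in\Gamma_\gamma$. By \eqref{sanov}, it suffices to show that
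\[
\{\sigma\in\Gamma_\gamma:\ D(\sigma\,|\,u_U)\le d\log4+2\gamma\}
\]
is empty for some $\gamma>0$.

These sets are compact and decrease as $\gamma\downarrow0$. If none is empty, they have a common element $\sigma$. Two independent samples from $\sigma$ are almost surely within distance $1$, so the support $A$ of $\sigma$ has diameter at most $1$. The entropy of $\sigma$ is finite, so $\lambda(A)>0$, and
\[
d\log4\ \ge\ D(\sigma\,|\,u_U)=D(\sigma\,|\,u_A)+\log\frac{2^d\nu}{\lambda(A)} .
\]
The first term on the right is nonnegative, and the second is at least $d\log4$ by Lemma \ref{iso}. Both bounds must be equalities. Hence $\sigma=u_A$ and $A$ is a ball of diameter $1$, which contradicts $\sigma\in\Gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We first bound the probability of the conditioning event from below by planting a clique, as in \cite{CH}.

\begin{lem}\label{lower}
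$\PP[H(\delta)]\ge\Pi e^{-o(k)}$.
\end{lem}

\begin{proof}
Fix a ball $B$ of diameter $r$. Let $m=\lceil k(1+L^{-2})\rceil+1$ and $t=\delta L^{-2}$, so that $\binom m2>(\delta+2t)\mu$. The events $\{|\chi(B)|=m\}$ and $\{|E(B^c)|\ge(1-2t)\mu\}$ are independent, and together they imply $H(\delta)$. Since $n\tau=o(k)$ and $m=k+o(k/L)$, Stirling's formula shows that the first has probability
\[
e^{-n\tau}\frac{(n\tau)^m}{m!}=e^{-mL}\Big(\frac{ek}{m}\Big)^me^{o(k)}=\Pi e^{o(k)}.
\]
The number of edges with an endpoint in $B$ has mean at most $2\tau\mu$. By Chebyshev's and Markov's inequalities and \eqref{moments}, the second event fails with probability at most
\[
\PP\big[|E|<(1-t)\mu\big]+\PP\big[|E|-|E(B^c)|>t\mu\big]\le\frac1{t^2}\Big(\frac1\mu+\frac4n\Big)+\frac{2\tau}{t}.
\]
This tends to $0$ by \eqref{scales}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eta=\min\{\eps,\eps^2\}/2$, and take $\gamma$ from Lemma \ref{shape}. Fix a ball $U=U_z$, a set $V\in\cW$ containing it, and nonnegative integers $a,b$ satisfying \eqref{ab}. Note that \eqref{ab} forces $a=(1+o(1))k$. Consider the event
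\begin{equation}\label{bad}
\begin{gathered}
|\chi(U)|=a,\qquad |\chi(V\setminus U)|=b,\\
|E(U)|\ge(1-\gamma)a^2/2,\qquad \chi(U)\text{ is not $\eta$-round}.
\end{gathered}
\end{equation}
The two vertex counts are independent Poisson variables, with means at most $4^dke^{-L}$ and $4^dKke^{-L}$ respectively. Given the counts, the points in $U$ are independent and uniform. By \eqref{chernoff} and Lemma \ref{shape}, the probability of \eqref{bad} is at most
\begin{multline*}
\Big(\frac{4^deke^{-L}}{a}\Big)^a\Big(\frac{4^deKke^{-L}}{b}\Big)^b\,4^{-da}e^{-\gamma a}\\
=e^{-(a+b)L}\cdot\Big(\frac{ek}{a}\Big)^a\cdot\Big(\frac{4^deKk}{b}\Big)^b\cdot e^{-\gamma a},
\end{multline*}
where a power with exponent $b=0$ is read as $1$. On the right, the first factor is at most $e^{-kL+o(k)}$ by \eqref{ab}. The second is at most $e^k$, its value at $a=k$. The third is increasing in $b$ on $[0,2k/\sqrt L]$, so it is at most $\exp(O(kL^{-1/2}\log L))=e^{o(k)}$. Thus \eqref{bad} has probability at most $\Pi e^{-\gamma k+o(k)}$, uniformly in $(U,V,a,b)$. By \eqref{few} there are $e^{o(k)}$ such quadruples, so the union of the events \eqref{bad} is negligible.

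By Lemma \ref{lower}, the conditional probability of a negligible event given $H(\delta)$ tends to $0$. We may therefore assume that the conclusion of Proposition \ref{rough} holds and that none of the events \eqref{bad} occurs. Take $U,a,b$ from the proposition, and $V=W$. The first three conditions in \eqref{bad} hold, so $\chi(U)$ is $\eta$-round. Let $B\subset U$ be the ball in \eqref{round}. For convex $S\subset B$,
\[
\left|\frac{|\chi(S)|}{k}-\frac{\lambda(S)}{\tau}\right|<\eta+\Big|\frac ak-1\Big|<2\eta\le\eps ,
\]
which is property (1).

Taking $S=B$ in \eqref{round} gives $|\chi(W\setminus B)|\le\eta a+b<2\eta k$. A set $S'$ as in property (2) lies in some $U_z$. If this ball is crowded, then $S'\subset W\setminus B$. If it is not, then $|\chi(S')|\le M=o(k)$. In both cases
\[
\frac{|\chi(S')|}{k}<2\eta\le\eps^2<\eps\,\frac{\lambda(S')}{\tau}. \qedhere
\]
\end{proof}

\section{Proof of the Large Deviation Principle}\label{LDPSection}

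\begin{proof}[Proof of Theorem \ref{LDP}]
By Proposition \ref{rough}, outside a negligible event, $H(\delta)$ implies that some $U_z$ contains at least $k':=k(1-3L^{-1/2})$ vertices. By \eqref{chernoff} and \eqref{scales},
\[
\PP[H(\delta)]\le\Pi+|Z|\,\big(4^deke^{-L}/k'\big)^{k'}\le e^{-(1-o(1))kL}.
\]
Lemma \ref{lower} gives a matching lower bound. By \eqref{scales} and \eqref{pdef}, we have $L=\log(n/k)+O(1)=(1-p/2+o(1))\log n$. Hence, for every $\delta>0$,
\begin{equation}\label{tail}
\lim_{n\to\infty}\frac{\log\PP[H(\delta)]}{\sqrt\mu\,\log n}=-I(\delta).
\end{equation}

The upper bound in the theorem is trivial if $F$ is empty or $\inf F=0$. Otherwise $\{|E|/\mu-1\in F\}\subset H(\delta)$ whenever $0<\delta<\inf F$, and we apply \eqref{tail} and let $\delta\uparrow\inf F$.

For the lower bound, take a positive $x\in G$, and choose $y>x$ with $(x,y]\subset G$. Since $I(y)>I(x)$, \eqref{tail} gives
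\[
\PP\big[\,|E|/\mu-1\in G\,\big]\ge\PP[H(x)]-\PP[H(y)]=(1-o(1))\,\PP[H(x)].
\]
So the lower limit in the theorem is at least $-I(x)$. As $I$ is continuous and $G$ is open, the infimum of $I(x)$ over such $x$ equals $\inf_G I$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Freedman} D.~Freedman.
Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product.
\emph{Ann. Probab.}, 1:910--925, 1973.
\end{thebibliography}

\end{document}
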